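\documentclass[final,5p,times,twocolumn,authoryear]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nm}[1]{\lVert #1\rVert}

\begin{document}
\begin{frontmatter}

\title{Glitch-proof anomaly detection for gravitational waves at the Einstein Telescope: guaranteed efficiency and the optimal threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a template-free anomaly statistic for short gravitational-wave transients in the triangular Einstein Telescope, and prove bounds on its false-alarm rate and efficiency. An autoencoder was recently reported to recover intermediate-mass black hole mergers from mock data at about 4.5 false alarms per year. That rate is an extrapolation for Gaussian noise, and glitches are flagged along with signals. Our false-alarm bound holds for a glitch of any shape and amplitude in any one interferometer. In tiles of $2\,$s by $128\,$Hz, every waveform with an in-tile network signal-to-noise ratio (SNR) of at least 26.2 is flagged with probability at least 99\%. Gaussian noise and single-interferometer glitches together cause at most one false alarm per century. No single-interferometer detector has this efficiency for all waveforms, even at 4.5 false alarms per year and without glitches. We also determine the lowest SNR threshold that any glitch-proof search can reach as the false-alarm probability tends to zero, and show that our statistic attains it. For large tiles it exceeds the glitch-free optimum by the factor $(7/5)^{1/4}\simeq1.09$, whereas every null-energy veto loses at least $3^{1/4}\simeq1.32$. A companion statistic covers simultaneous glitches in two interferometers. The results are analytic and assume known Gaussian noise in the interferometers that do not glitch.
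\end{abstract}

\end{frontmatter}

\section{Introduction}

Searches for gravitational-wave (GW) transients either compare the data with waveform templates or look for a departure from the noise. The second approach includes excess-power and coherent burst searches \citep{Anderson,Klimenko}. It is attractive for mergers that involve or form an intermediate-mass black hole (IMBH), which leave only a few cycles in the detector band. Its main obstacle is that instrumental transients, or glitches, also depart from the noise.

Machine learning has given this approach new tools. \citet{Inguglia25} trained a convolutional autoencoder on $2\,$s spectrograms from one interferometer of the Einstein Telescope (ET). With weak supervision it recovered all IMBH-forming mergers of the ET Mock Data Challenge \citep[MDC;][]{Regimbau} at a false-alarm rate (FAR) of about $4.5\,\mathrm{yr}^{-1}$. The efficiency refers to a finite set of injections, and the FAR comes from a tail fit to one month of Gaussian noise. The authors leave open the treatment of glitches and overlapping signals, the use of several interferometers, and the FAR of individual events. Their later LIGO pipeline adds trained glitch classifiers and a coherence test, calibrated with time slides \citep{Inguglia26}. \citet{Ratner} uses coincidence itself as the training objective. In ET, time slides are contaminated by the many loud signals \citep{Macquet}.

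The established defence against glitches in the triangle is the null stream, a combination of channels in which signals cancel \citep{Gursel,Wen,Chatterji}. Simulations have shown its value for vetoing glitches \citep{Goncharov} and for subtracting them \citep{Narola}, while \citet{Harms} finds that it does not help against coincident environmental glitches. The recent comparison of ET geometries leaves transient noise out \citep{Buonanno}. To our knowledge, it has not been determined how much sensitivity a template-free search must give up to be immune to glitches, or which search gives up the least.

In this work we answer both questions for glitches confined to one interferometer. We give an explicit quadratic statistic whose FAR bound needs no glitch model (Theorem~\ref{th:far}) and whose efficiency bound needs no waveform model (Theorem~\ref{th:eff}). We then find the optimal threshold and show that the statistic attains it (Theorem~\ref{th:opt}). Null-energy vetoes, energy coincidence and single-interferometer detectors all fall short (Propositions~\ref{pr:single} and~\ref{pr:veto}).

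Several ingredients are known. Ratios of coherent to single-detector likelihoods were used by \citet{Veitch}, and the closest precursor of our statistic is the line-robust statistic of \citet{Keitel} for continuous waves. Calibration by a unit expectation is the idea of an e-value \citep{Grunwald}, and taking the worst of several null hypotheses is the intersection--union principle \citep{Berger}. Least favourable priors are standard in minimax detection \citep{Ingster,Zhang}. Our contributions are the weighting that makes the statistic optimal, the optimal threshold itself, the explicit guarantees, and the separations from existing methods.

Section~\ref{sec:model} describes the signals and the noise. The statistic is defined in Sec.~\ref{sec:stat} and analysed in Sec.~\ref{sec:results}. Section~\ref{sec:concl} discusses its limitations, and the longer proofs are in the appendices.

\section{Intermediate-mass black holes and their signatures in the triangle}\label{sec:model}

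IMBH mergers radiate mostly below $100\,$Hz and stay in the ET band for up to a few seconds \citep{Inguglia25}. We therefore cut the whitened data into time--frequency tiles. A tile of duration $T$ and bandwidth $W$ gives one vector $x_k\in\mathbb R^d$ for each channel $k=1,2,3$, with $d=2TW$. Our reference tile has $T=2\,$s and $W=128\,$Hz, so $d=512$.

As in the MDC, the three channels have independent Gaussian noise with a common spectrum, which we take as known. In the long-wavelength approximation their GW responses sum to zero. Thus
\begin{equation}\label{eq:model}
x_k=h_k+\xi_k,\qquad h_1+h_2+h_3=0,
\end{equation}
where the $\xi_k$ are independent $\mathcal N(0,I_d)$ vectors. We call any such triple $h$ a signal. Its in-tile network SNR $\rho$ is given by $\rho^2=\sum_k\nm{h_k}^2$. This covers all masses, spins, eccentricities, sky positions and polarisations, as well as any superposition of sources.

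A signal-free tile has a possibly random set $S$ of glitching channels. We assume only that, given $S$ and the data in those channels, the other channels are independent $\mathcal N(0,I_d)$ vectors. The content of a glitching channel is arbitrary.

A detection rule is \emph{glitch-proof at level $\alpha$} if it flags with probability at most $\alpha$ whenever the data are Gaussian noise plus any fixed vector in any one channel. Our lower bounds use only this requirement. The \emph{threshold} of a rule is the infimum of the SNRs above which every signal is flagged with probability at least $1-\beta$.

Let $\Phi$ be the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$. Compare a signal $h$ with the glitch that equals $h_k$ in channel $k$. The Neyman--Pearson lemma gives, for every glitch-proof rule,
\begin{equation}\label{eq:two}
\Pr\nolimits_h(\text{flag})\le\Phi\Bigl(\sqrt{\rho^2-\nm{h_k}^2}-z_\alpha\Bigr).
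\end{equation}
A rule that sees only channel $k$ cannot tell the two apart at all. If it is glitch-proof, its efficiency is at most $\alpha$, however it is trained.

\section{Conditional likelihoods as anomaly detection tools}\label{sec:stat}

We suspect each channel in turn and ask whether the other two are anomalous, given what the suspect contains. The suspect is kept because it supplies a noisy template for the others.

For $\{i,j,k\}=\{1,2,3\}$, put $\eta=2/3$, $\bar\eta=1-\eta$ and
\begin{equation}\label{eq:coords}
\begin{aligned}
b_k&=-(x_i+x_j)/\sqrt2,\qquad c_k=(x_i-x_j)/\sqrt2,\\
y_k&=\sqrt\eta\,x_k+\sqrt{\bar\eta}\,b_k=(2x_k-x_i-x_j)/\sqrt6,\\
n&=\sqrt{\bar\eta}\,x_k-\sqrt\eta\,b_k=(x_1+x_2+x_3)/\sqrt3 .
\end{aligned}
\end{equation}
Both $(x_k,b_k,c_k)$ and $(y_k,n,c_k)$ are orthonormal coordinates, and $x_k=\sqrt\eta\,y_k+\sqrt{\bar\eta}\,n$. The vector $n$ is the null stream. A signal leaves it untouched and gives $(y_k,c_k)$ a mean of norm $\rho$.

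For parameters $\theta,w\in(0,1)$, let $v=\theta\eta/(1-\theta\bar\eta)$ and define
\begin{equation}\label{eq:stat}
\begin{aligned}
\Lambda_k={}&\tfrac12\bigl(\theta\nm{y_k}^2+\theta w\nm{c_k}^2-v\nm{x_k}^2\bigr)\\
&+\tfrac d2\ln\bigl[(1-\theta\bar\eta)(1-\theta w)\bigr].
\end{aligned}
\end{equation}
A tile is flagged when
\begin{equation}\label{eq:rule}
\Lambda=\min_k\Lambda_k\ \ge\ L=\ln(1/\alpha).
\end{equation}
Evaluating $\Lambda$ takes the six inner products of the three channels. It needs no training and no background estimate.

To allow for two glitching channels we exchange the roles of $x_k$ and $b_k$ and drop $c_k$. With $\eta=1/3$ in the definitions of $\bar\eta$ and $v$, and with its own value of $\theta$, set
\begin{equation}\label{eq:stat2}
\tilde\Lambda_k=\tfrac12\bigl(\theta\nm{y_k}^2-v\nm{b_k}^2\bigr)+\tfrac d2\ln(1-\theta\bar\eta)
\end{equation}
and $\tilde\Lambda=\min_k\tilde\Lambda_k$. The vectors $y_k$ and $b_k$ are unchanged.

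The proofs use one Gaussian integral. If $z\sim\mathcal N(\mu,uI_m)$ and $tu<1$, then
\begin{equation}\label{eq:gauss}
\E\,e^{t\nm z^2/2}=(1-tu)^{-m/2}\exp\frac{t\nm\mu^2}{2(1-tu)} .
\end{equation}

\subsection{Inclusion of learned scores}\label{sec:learned}

A network trained on mergers may be more sensitive to them than a rule that treats all waveforms alike. Any fixed score $R(x_1,x_2,x_3)$, such as a sum of autoencoder reconstruction errors, can be protected by the conditional randomisation of \citet{Candes}.

Let $x'$ agree with $x$ in channel $k$ and contain fresh Gaussian noise in the other two. Put $p_k=\Pr[R(x')\ge R(x)\mid x]$ and $p=\max_kp_k$. If $S\subseteq\{k\}$, then $x$ and $x'$ are independent and identically distributed given $x_k$. Hence $\Pr(p\le\alpha)\le\Pr(p_k\le\alpha)\le\alpha$.

The rule that flags when $p\le\alpha/2$ or $\Lambda\ge\ln(2/\alpha)$ is therefore glitch-proof at level $\alpha$. It keeps every detection of the calibrated network at level $\alpha/2$, and it obeys the efficiency bound below with $L$ increased by $\ln2$. Direct evaluation of $p$ takes of order $1/\alpha$ noise draws, so it is suited to the follow-up of triggers.

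\section{Noise rejection and signal recovery}\label{sec:results}

We first treat signal-free tiles, then tiles with a signal, and finally compare the statistic with all other rules.

\subsection{Noise rejection}

\begin{theorem}\label{th:far}
In a signal-free tile, for all $d$, $L$ and $\tilde L$,
\begin{align*}
\Pr(\Lambda\ge L\mid S)&\le e^{-L}&&\text{if }|S|\le1,\\
\Pr(\tilde\Lambda\ge\tilde L\mid S)&\le e^{-\tilde L}&&\text{if }|S|\le2 .
\end{align*}
\end{theorem}

\begin{proof}
Condition on $S$. If $|S|\le1$, choose $k$ with $S\subseteq\{k\}$. Given $x_k$, the vectors $y_k\sim\mathcal N(\sqrt\eta\,x_k,\bar\eta I_d)$ and $c_k\sim\mathcal N(0,I_d)$ are independent. Equation~\eqref{eq:gauss} with $t=\theta$ and $t=\theta w$ gives $\E[e^{\Lambda_k}\mid x_k]=1$. Markov's inequality and $\Lambda\le\Lambda_k$ prove the first claim.

If $|S|\le2$, choose $k\notin S$. Given $x_i$ and $x_j$, we have $y_k\sim\mathcal N(b_k/\sqrt3,\frac23I_d)$. Equation~\eqref{eq:gauss} gives $\E[e^{\tilde\Lambda_k}\mid x_i,x_j]=1$, and the second claim follows in the same way.
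\end{proof}

Suppose $N_{\rm yr}$ tiles are analysed per year. Gaussian noise and single-channel glitches then cause on average at most $N_{\rm yr}e^{-L}$ false alarms per year. Tiles need not be independent, so they may overlap or differ in size. The same bound, evaluated at the observed $\Lambda$, assigns a FAR to each event. For consecutive $2\,$s tiles, $N_{\rm yr}=1.5768\times10^7$. Then $L=15.07$ gives at most $4.5\,\mathrm{yr}^{-1}$, and $L=21.18$ gives at most one per century.

To count coincident glitches as well, require both $\Lambda\ge L$ and $\tilde\Lambda\ge\tilde L$. With $\pi_m=\Pr(|S|=m)$,
\begin{equation}\label{eq:budget}
\mathrm{FAR}\le N_{\rm yr}\bigl(e^{-L}+\pi_2e^{-\tilde L}+\pi_3\bigr).
\end{equation}
The two glitches in the middle term may have a common cause. A term of order $\pi_3$ is unavoidable without a glitch model, because three glitches can reproduce a signal exactly.

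\subsection{Signal recovery}

\begin{theorem}\label{th:eff}
Choose $\theta,\tau\in(0,1)$ and set
\begin{gather*}
D=1-\theta\bar\eta(1+\tau\eta),\quad w=1-\eta^2/D,\quad B=\tau\theta w,\\
\tilde K=(1-\tau)\ln(1-\theta\bar\eta)-\ln D-\ln(1+B),\\
K=\tilde K-\tau\ln(1-\theta w)-\ln(1+B).
\end{gather*}
Let the data follow Eq.~\eqref{eq:model}. With $\eta=2/3$, every signal satisfying
\begin{equation}\label{eq:eff}
\rho^2\ge\frac{1+B}{B}\Bigl[2\tau L+2\ln\frac3\beta+dK\Bigr]
\end{equation}
has $\Lambda\ge L$ with probability at least $1-\beta$. With $\eta=1/3$, the same holds for $\tilde\Lambda\ge\tilde L$ if $\rho^2$, $L$ and $K$ in Eq.~\eqref{eq:eff} are replaced by $\frac32\min_k\nm{h_k}^2$, $\tilde L$ and $\tilde K$.
\end{theorem}

\begin{proof}
Since $\theta\bar\eta(1+\tau\eta)<1-\eta^2$, we have $D>\eta^2$ and $0<w<1$. Given $(y_k,c_k)$, the null stream is standard Gaussian, so $x_k\sim\mathcal N(\sqrt\eta\,y_k,\bar\eta I_d)$. As $1-\tau v\bar\eta=D/(1-\theta\bar\eta)>0$, Eq.~\eqref{eq:gauss} gives
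\[
\E\bigl[e^{\tau v\nm{x_k}^2/2}\mid y_k,c_k\bigr]
=\Bigl(\frac{1-\theta\bar\eta}{D}\Bigr)^{d/2}e^{\tau\theta\eta^2\nm{y_k}^2/(2D)} .
\]
By the choice of $w$, the exponent remaining in $\E\,e^{-\tau\Lambda_k}$ is $-\frac B2(\nm{y_k}^2+\nm{c_k}^2)$. A second use of Eq.~\eqref{eq:gauss}, in dimension $2d$, yields
\begin{equation}\label{eq:mgf}
\E\,e^{-\tau\Lambda_k}=\exp\Bigl[\frac{dK}2-\frac{B\rho^2}{2(1+B)}\Bigr].
\end{equation}
By Markov's inequality and a union bound over $k$, $\Pr(\Lambda<L)$ is at most $3e^{\tau L}$ times this expression. That is at most $\beta$ under Eq.~\eqref{eq:eff}.

For $\tilde\Lambda_k$, repeat the first step with $b_k$ in place of $x_k$ and $\eta=1/3$. The second integral is over $y_k$ alone, whose mean is $\sqrt{3/2}\,h_k$. This gives Eq.~\eqref{eq:mgf} with $\tilde K$ and $\frac32\nm{h_k}^2$ in place of $K$ and $\rho^2$.
\end{proof}

Equation~\eqref{eq:mgf} depends on the signal only through $\rho$. The guarantee for $\Lambda$ therefore includes signals to which one interferometer is blind, and the miss probability falls exponentially in $\rho^2$. Table~\ref{tab:eff} evaluates the bound. For the reference tile at one false alarm per century it reads
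\[
\rho^2\ge\tfrac{149}{11}\,(21.18+11.41+17.87)\simeq683.5,
\]
which holds for $\rho\ge26.2$. Adding a learned score as in Sec.~\ref{sec:learned} raises this to $26.4$.

\begin{table*}[t]
\centering
\begin{tabular}{lccccc|cc|cc}
\hline
&&&&&&\multicolumn{2}{c|}{$4.5\,\mathrm{yr}^{-1}$}&\multicolumn{2}{c}{$0.01\,\mathrm{yr}^{-1}$}\\
Tile&$d$&$\theta$&$w$&$B$&$K$&$L$&$\rho$&$L$&$\rho$\\
\hline
$0.25\,$s $\times\,128\,$Hz&64&2/3&7/19&7/57&0.13501&17.15&18.5&23.26&19.9\\
$2\,$s $\times\,128\,$Hz&512&1/3&11/23&11/138&0.03490&15.07&24.6&21.18&26.2\\
$2\,$s $\times\,512\,$Hz&2048&1/6&13/25&13/300&0.00887&15.07&32.8&21.18&35.0\\
\hline
\end{tabular}
\caption{In-tile network SNR above which every waveform is flagged with probability at least 99\%, from Eq.~\eqref{eq:eff} with $\tau=1/2$. The FARs count Gaussian noise and all single-channel glitches in consecutive tiles. The values of $K$, $L$ and $\rho$ are rounded up.}\label{tab:eff}
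\end{table*}

As an example with coincident glitches, let each channel glitch independently in a fraction $1/300$ of the reference tiles. This is once in ten minutes, or about $5\times10^4$ times per year. Take $L=21.18$ and $\tilde L=7$. Equation~\eqref{eq:budget} bounds the total FAR by $0.01+0.48+0.59<1.1\,\mathrm{yr}^{-1}$.

For $\tilde\Lambda$ choose $\theta=1/4$ and $\tau=1/2$, so that $B=25/232$ and $\tilde K<0.02273$. Every signal with $\rho\ge26.2$ and an SNR of at least $14.4$ in each channel then passes both cuts with probability at least 98\%. Some condition on the weakest channel is necessary here, since the signal $(g,-g,0)$ is also a two-channel glitch.

\subsection{Optimality and comparison with other searches}

We first compare with the single-channel setting of \citet{Inguglia25}, at their FAR and without glitches.

\begin{proposition}\label{pr:single}
Consider any rule that uses one channel and has a FAR of at most $4.5\,\mathrm{yr}^{-1}$ on consecutive reference tiles of Gaussian noise. There is a signal with $\rho=27$, shared equally among the three channels, that it misses with probability above $2\%$.
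\end{proposition}

The proof is in \ref{app:comp}. The rule~\eqref{eq:rule} misses the same signal with probability at most 1\%, at a FAR that is 450 times lower and includes single-channel glitches.

We now compare with all glitch-proof rules on three channels. Let $\rho_*(d,\alpha,\beta)$ be the infimum of their thresholds. Put $f(x)=x-\ln(1+x)$ and, for $\sigma>0$,
\begin{equation}\label{eq:curve}
\begin{gathered}
\gamma=\frac{\sigma(5+2\sigma)}{9+10\sigma+4\sigma^2},\qquad s=\sigma+\gamma,\\
\ell=\tfrac12\bigl[f(\sigma)-f(2\sigma/3)+f(\gamma)\bigr].
\end{gathered}
\end{equation}

\begin{theorem}\label{th:opt}
There is a unique $\sigma$ with $\ell=L/d$. Let $\rho_0^2=ds$ for this $\sigma$, and let $\rho_\Lambda$ be the threshold of the rule~\eqref{eq:rule} with
\begin{equation}\label{eq:tune}
\theta=\frac{\sigma}{1+\sigma},\qquad w=\frac{5+2\sigma}{9+6\sigma}.
\end{equation}
For fixed $\beta\in(0,1)$, as $\alpha\to0$,
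\[
\rho_*/\rho_0\to1\quad\text{and}\quad\rho_\Lambda/\rho_0\to1,
\]
uniformly in $d\ge1$. Moreover, $\rho_0^4\sim\frac{56}5dL$ as $L/d\to0$, and $\rho_0^2\sim6L$ as $L/d\to\infty$.
\end{theorem}

The proof is in \ref{app:opt}. The theorem covers neural networks of any size: none that is glitch-proof has a lower threshold over all waveforms, to leading order.

The comparison with standard methods is simplest for large tiles. For a class of rules, let $C$ be the limit of $(\text{best threshold})^4/(dL)$ as first $d\to\infty$ and then $\alpha\to0$, taking lower limits where needed. Write $Q=\nm{y_k}^2+\nm{c_k}^2$ for the signal-space energy, which does not depend on $k$, and $N=\nm n^2$ for the null energy.

\begin{proposition}\label{pr:veto}
\leavevmode
\begin{enumerate}
\item[(a)] For rules that need level $\alpha$ only in Gaussian noise, $C=8$.
\item[(b)] For glitch-proof rules, $C=56/5$, and $\Lambda$ attains this value.
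\item[(c)] For glitch-proof rules that depend only on $(Q,N)$, $C\ge24$.
\item[(d)] For glitch-proof rules that depend only on the three energies $\nm{x_k}^2$, $C\ge72$.
\end{enumerate}
\end{proposition}

The proof is in \ref{app:comp}. Class (c) is what we mean by a null-energy veto. On a fixed tile it contains an excess-power trigger followed by any cut on the null-stream likelihood \citep{Wen,Goncharov}, or on null against incoherent energy \citep{Chatterji}. It does not contain pipelines that use templates or select pixels adaptively, although Theorem~\ref{th:opt} applies to those too.

For large tiles, glitch immunity thus raises the SNR threshold by $(7/5)^{1/4}\simeq1.088$. A null-energy veto raises it by at least $3^{1/4}\simeq1.316$, and energy coincidence by at least $\sqrt3$. Relative to the best null-energy veto, the Euclidean volume within which detection is guaranteed grows by at least $(15/7)^{3/4}\simeq1.77$.

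The cost is higher for small tiles. At fixed $d$ and $\alpha\to0$, a cut on $Q$ has threshold $\rho^2\sim2L$ in glitch-free noise, so the unavoidable factor becomes $\sqrt3$.

\section{Conclusions and Outlook}\label{sec:concl}

Anomaly detection in the ET triangle can be made immune to arbitrary single-interferometer glitches without a glitch model. The statistic~\eqref{eq:stat} has a proved FAR for each event and a proved efficiency for every waveform, including superpositions. Its threshold is asymptotically the lowest possible at every tile size.

We have not analysed simulated or real data, so we do not claim a recovery fraction for the MDC population. The guarantees concern the SNR inside a tile, and the efficiency bound assumes that no glitch overlaps the signal. Optimality is over all waveforms. A search tuned to one family can do better on that family, and Sec.~\ref{sec:learned} shows how to combine it with ours. Unresolved astrophysical sources count as signal in our model.

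Two assumptions matter most for real data. The first is that triple glitches are rare. The last term of Eq.~\eqref{eq:budget} reaches $584\,\mathrm{yr}^{-1}$ for $2\,$s tiles if each channel glitches independently once a minute. Environmental transients that reach all three interferometers \citep{Harms} also fall under this term, and need witness sensors or a distant detector.

The second is that the noise in the quiet channels is Gaussian, uncorrelated and of known spectrum. Extending the bounds to estimated spectra and to frequency-dependent correlations is the natural next step.

\appendix

\section{The optimal threshold}\label{app:opt}

We prove Theorem~\ref{th:opt}. Throughout, $\eta=2/3$.

\paragraph{The curve}
With the parameters~\eqref{eq:tune}, put $\kappa=\theta w$. Direct substitution gives $v=\eta\sigma/(1+\eta\sigma)$ and
\begin{equation}\label{eq:kappa}
\kappa=\theta-\eta v=\frac{\gamma}{1+\gamma}=\frac13-\frac1{(1+\sigma)(3+2\sigma)} .
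\end{equation}
So $\kappa$, $\gamma$ and $s$ increase with $\sigma$. Since $f'(x)=x/(1+x)$,
\[
2\,\mathrm d\ell=(\theta-\eta v)\,\mathrm d\sigma+\kappa\,\mathrm d\gamma=\kappa\,\mathrm ds .
\]
Thus $\ell$ is an increasing, convex and unbounded function of $s$ that vanishes at $s=0$. This proves that $\sigma$ exists and is unique.

As $\sigma\to0$ we have $\kappa\sim\gamma\sim5\sigma/9$, so $\kappa\sim5s/14$ and $\ell\sim5s^2/56$. As $\sigma\to\infty$ we have $\kappa\to1/3$ and $\ell\sim s/6$. These are the two stated limits of $\rho_0$.

From $\kappa\le\theta$ we get $\gamma\le\sigma$ and $\kappa\le\min(1,s)$. Also $(1+\sigma)(3+2\sigma)\ge3+s$, so $\kappa\ge\frac13-\frac1{3+s}$, which is the derivative of $f(s/3)$. Integrating in $s$,
\begin{equation}\label{eq:sandwich}
f(s/3)\le2\ell\le\min(s,s^2/2).
\end{equation}
The right inequality gives $\rho_0^2\ge2L$ and $\rho_0^4\ge4dL$. The left one, together with $f(x)\ge x^2/[2(1+x)]$, gives
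\begin{equation}\label{eq:sbound}
s\le12\ell+6\sqrt\ell .
\end{equation}

\paragraph{Upper bound}
The constant term in Eq.~\eqref{eq:stat} equals
\[
\tfrac d2\bigl[\ln(1+\eta\sigma)-\ln(1+\sigma)-\ln(1+\gamma)\bigr].
\]
Under a signal, $\E x_k=\sqrt\eta\,\E y_k$. By Eq.~\eqref{eq:kappa}, the quadratic part of $\Lambda_k$ therefore has mean $\frac12[\kappa\rho^2+d(\theta+\kappa-v)]$. The identities $\theta=\sigma-\theta\sigma$, $\kappa=\gamma-\kappa\gamma$ and $v=\eta\sigma-v\eta\sigma$ give $\theta+\kappa-v=\sigma+\gamma-\eta\sigma-\kappa s$. Hence, for every signal,
\begin{equation}\label{eq:mean}
\E\Lambda_k=d\ell+\tfrac\kappa2(\rho^2-ds).
\end{equation}

Write the quadratic part as $\frac12x^{\mathsf T}Ax$ on $\mathbb R^{3d}$. The matrix $A$ is a difference of positive semidefinite matrices of norms $\theta$ and $v\le\theta$, so $\nm A\le\theta$. Therefore
\[
\operatorname{Var}\Lambda_k=\tfrac12\operatorname{tr}A^2+\nm{Ah}^2\le\theta^2\bigl(\tfrac32d+\rho^2\bigr).
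\]
Let $\rho^2=(1+\delta)\rho_0^2$ with $\delta>0$. Since $d\ell=L$ and $\kappa\ge\theta/3$, Chebyshev's inequality and a union bound give
\[
\Pr(\Lambda<L)\le\frac{108\,(\frac32d+\rho^2)}{\delta^2\rho_0^4}\le\frac{27\,(7+4\delta)}{2\delta^2L}.
\]
The bound decreases in $\delta$, does not involve $d$, and tends to zero as $L\to\infty$. The rule is glitch-proof by Theorem~\ref{th:far}. Thus $\rho_*\le\rho_\Lambda\le(1+o(1))\rho_0$ uniformly in $d$.

\paragraph{Lower bound}
We must show $\liminf\rho_*/\rho_0\ge1$ along every sequence $(d,L)$ with $L\to\infty$. Passing to a subsequence, we may assume that $d$ is bounded or that $d\to\infty$.

Suppose $d$ is bounded. Then $\ell\to\infty$ and $\rho_0^2\sim6L$. The signal $(2g,-g,-g)$ has $\rho^2-\nm{h_1}^2=\rho^2/3$, so Eq.~\eqref{eq:two} gives $\rho_*\ge\sqrt3\,(z_\alpha+z_\beta)$. The claim follows from $z_\alpha^2\sim2L$.

Suppose $d\to\infty$. Fix $\delta\in(0,1)$, and now let $\sigma,\gamma,s,\ell$ and $\Lambda_1$ refer to the point of the curve with $d\ell=(1-\delta)L$. Since $s$ is a concave function of $\ell$ vanishing at zero, $ds\ge(1-\delta)\rho_0^2$. Define two distributions of the data.
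\begin{itemize}
\item Under $P_1$ there is a random signal. Its components along $y_1$ and $c_1$ are independent, with laws $\mathcal N(0,\sigma I_d)$ and $\mathcal N(0,\gamma I_d)$.
\item Under $P_0$ there is a random glitch with law $\mathcal N(0,\eta\sigma I_d)$ in channel 1.
\end{itemize}
Relative to pure noise, their densities are
\begin{gather*}
[(1+\sigma)(1+\gamma)]^{-d/2}e^{(\theta\nm{y_1}^2+\kappa\nm{c_1}^2)/2},\\
(1+\eta\sigma)^{-d/2}e^{v\nm{x_1}^2/2}.
\end{gather*}
So $\mathrm dP_1/\mathrm dP_0=e^{\Lambda_1}$.

Under $P_1$, $\rho^2$ has mean $ds$, and Eq.~\eqref{eq:mean} shows that $\Lambda_1$ has mean $(1-\delta)L$. Up to a constant, $\Lambda_1=\frac12(\sigma U_1+\gamma U_2-\eta\sigma U_3)$, where each $U_m$ has the $\chi^2_d$ law. By the triangle inequality its standard deviation is at most $s\sqrt{2d}$. By Eq.~\eqref{eq:sbound} its variance is then at most $576L^2/d+144L=o(L^2)$.

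A glitch-proof rule has $P_0(\text{flag})\le e^{-L}$, by averaging over the glitch. Therefore
\[
P_1(\text{flag})\le P_1\bigl(\Lambda_1>(1-\tfrac\delta2)L\bigr)+e^{(1-\delta/2)L}e^{-L}\to0,
\]
uniformly over such rules.

Under $P_1$, $\rho^2$ has variance $2d(\sigma^2+\gamma^2)\le2ds^2$. It thus exceeds $(1-\delta)ds\ge(1-\delta)^2\rho_0^2$ with probability tending to one. A rule with threshold below $(1-\delta)\rho_0$ would have $P_1(\text{flag})\ge1-\beta-o(1)$, a contradiction. Hence $\rho_*\ge(1-\delta)\rho_0$ eventually, and $\delta$ is arbitrary. \qed

\section{Bounds for other searches}\label{app:comp}

Write $\chi^2_\nu(\lambda)$ for the chi-squared law with $\nu$ degrees of freedom and noncentrality $\lambda$. We use a classical fact. If the mean of a standard Gaussian vector is drawn uniformly from a sphere centred at zero, the likelihood ratio against zero mean increases with the norm of the vector. By the Neyman--Pearson lemma, a cut on the norm then maximises the average efficiency. Its efficiency is constant on the sphere, so it also maximises the worst-case efficiency.

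\paragraph{Proof of Proposition~\ref{pr:single}}
Let the rule use channel 1, and draw $h_1$ uniformly from the sphere $\nm{h_1}^2=243$. Each such $h_1$ extends to an equally shared signal with $\rho=27$. Indeed, take $h_{2,3}=-\frac12h_1\pm\frac{\sqrt3}2h^\perp$, with $h^\perp$ orthogonal to $h_1$ and of the same norm. Noise outside the tile only randomises the rule.

The average miss probability is therefore at least $\Pr[\chi^2_{512}(243)\le t]$, where $t$ is defined by
\[
\Pr(\chi^2_{512}>t)=4.5/(1.5768\times10^7)<e^{-15.06}.
\]
Let $X$ and $Y$ be independent Poisson variables with means $340$ and $121.5$. Then $\Pr(\chi^2_{512}>680)=\Pr(X\le255)$. Stirling's bound $m!\le\sqrt{2\pi m}\,(m/e)^me^{1/(12m)}$ gives
\begin{align*}
\ln\Pr(X=255)&\ge-85+255\ln\tfrac43-\tfrac12\ln(510\pi)-\tfrac1{3060}\\
&>-15.34 .
\end{align*}
Since $\Pr(X=254)=\frac34\Pr(X=255)$, we get $\Pr(X\le255)>e^{-14.79}$. Hence $t>680$.

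The law $\chi^2_{512}(243)$ is that of $\chi^2_{512+2Y}$, so
\[
\Pr[\chi^2_{512}(243)\le680]=\Pr(X-Y>255).
\]
The variable $X-Y$ has mean $218.5$ and variance $461.5$. For each $m$ it is a sum of $m$ independent, identically distributed terms, whose third absolute central moments add up to $461.5+o(1)$ as $m\to\infty$.

For such sums, the Berry--Esseen inequality bounds the error of the normal approximation by $0.48$ times the summed third moments divided by the variance to the power $3/2$ \citep{Shevtsova}. As $36.5/\sqrt{461.5}<1.70$,
\[
\Pr(X-Y>255)\ge\Phi(-1.70)-\frac{0.48}{\sqrt{461.5}}>0.022 .
\]
Some $h_1$ on the sphere is missed with at least this probability. \qed

\paragraph{Proof of Proposition~\ref{pr:veto}}
Part (b) follows from Theorem~\ref{th:opt}, because the convergence there is uniform in $d$.

For the other parts, let $\nu\to\infty$ with $\lambda/\sqrt{2\nu}\to\mu$. Then $[\chi^2_\nu(\lambda)-\nu]/\sqrt{2\nu}$ converges to $\mathcal N(\mu,1)$ in total variation. Indeed, its characteristic function converges pointwise, and for $\nu\ge4$ its modulus is at most $(1+2t^2/\nu)^{-\nu/4}\le(1+t^2/2)^{-1}$. The densities therefore converge by Fourier inversion, and Scheff\'e's lemma applies.

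Set $\rho^2=r\sqrt d$ with $r$ fixed. In each case below the energies are independent, so after standardisation they converge jointly in total variation to a Gaussian vector with unit covariance. If the limiting means under a signal and under a null distribution are a distance $\Delta$ apart, efficiency $1-\beta$ at level $\alpha$ requires $\Delta\ge z_\alpha+z_\beta$.

(a) By the classical fact, the best rule is a cut on $Q\sim\chi^2_{2d}(\rho^2)$. Here $\Delta=r/2$, so its threshold has $r^2\to4(z_\alpha+z_\beta)^2$.

(c) Under a signal, $(Q,N)$ has laws $\chi^2_{2d}(\rho^2)$ and $\chi^2_d$. Under a single-channel glitch of squared norm $\rho^2$, the laws are $\chi^2_{2d}(2\rho^2/3)$ and $\chi^2_d(\rho^2/3)$. Thus
\[
\Delta^2=\frac{r^2}{36}+\frac{r^2}{18}=\frac{r^2}{12},
\]
and $r^2\ge12(z_\alpha+z_\beta)^2$ is necessary.

(d) The signal $(2g,-g,-g)$ gives the three energies the noncentralities $(\frac23,\frac16,\frac16)\rho^2$. The glitch $(2g,0,0)$ gives $(\frac23,0,0)\rho^2$. Thus $\Delta^2=r^2/36$, and $r^2\ge36(z_\alpha+z_\beta)^2$ is necessary.

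Finally, $(z_\alpha+z_\beta)^2\sim2L$ as $\alpha\to0$, which gives the constants $8$, $24$ and $72$. \qed

\end{document}
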